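\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[top=15mm,bottom=20mm,left=23mm,right=23mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Ls}{(-\Delta)^s}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Lip}{Lip}

\title{Optimal estimates and asymptotic shape of free boundaries for the exterior Bernoulli problem for the fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We locate the free boundary in the exterior Bernoulli problem for $\Ls$, $0<s<1$, around an arbitrary compact set $K$ of positive capacity. For every value of the parameter $\lambda$, the positivity set of a minimizer lies between two level sets of a capacitary maximal function. This gives matching bounds for the distance between the free and the fixed boundary. We also prove an explicit upper bound that is asymptotically attained at both ends of the range of $\lambda$. As $\lambda\to0^+$, the free boundary approaches an explicit sphere without any rescaling. As $\lambda\to+\infty$, for $K$ of class $C^2$, it approaches an explicit parallel surface of $\partial K$. In dimension at least two we compute the next term in both limits.
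\end{abstract}

\noindent\textbf{Keywords:} Bernoulli problem, fractional Laplacian, capacity, equilibrium measure, mean curvature.

\noindent\textbf{AMS Subject Classification 2020:} 35R35, 35R11, 31B15.

\section{Introduction}

Fix $d\ge1$ and $s\in(0,1)$. We are concerned with the following exterior problem of Bernoulli type.

\begin{problem}\label{problem}
For a compact set $K\subset\R^d$ and $\lambda>0$, find a bounded open set $\Omega\supset K$ of class $C^1$ and a continuous function $u:\R^d\to[0,1]$ such that
\[
\Ls u=0\ \text{ in }\Omega\setminus K,\qquad u=1\ \text{ on }K,\qquad u=0\ \text{ on }\Omega^c,\qquad D^s_\Omega u=\lambda\ \text{ on }\partial\Omega .
\]
\end{problem}
Here $D^s_\Omega u(\xi)=\lim_{t\to0^+}t^{-s}u(\xi+tn)$, where $n$ is the inward unit normal at $\xi$, and
\[
\Ls u(x)=c_{d,s}\,\mathrm{P.V.}\!\int_{\R^d}\frac{u(x)-u(y)}{|x-y|^{d+2s}}\,dy,\qquad c_{d,s}=\frac{4^ss\,\Gamma(\frac d2+s)}{\pi^{d/2}\,\Gamma(1-s)} .
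\]
We call such a pair $(u,\Omega)$ a \emph{classical solution}. For two sets $A_1,A_2$, let $\triangle_{x_0}(A_1,A_2)$ be the infimum of $|\ln t|$ over those $t\in(0,1]$ for which the homothety with center $x_0$ and ratio $t$ maps each set into the other.

The local problem goes back to Beurling \cite{B1957}, and the fractional one to Caffarelli, Roquejoffre and Sire \cite{CRS2010}. Most later work on the fractional problem concerns regularity, see e.g.\ \cite{DS2015,EKPSS2021,FR2024,RW2024}. The dependence on $\lambda$ was studied by Jarohs, Kulczycki and Salani.

\begin{thm}[\cite{JKS2022,JKS2024}]\label{known}
Let $s=1/2$ and let $K$ be the closure of a bounded $C^2$ domain, starshaped with respect to a ball centered at $x_0$. Let $r_K$ be the radius in its interior ball condition. Then Problem \ref{problem} has exactly one solution $(u_\lambda,\Omega_\lambda)$ for each $\lambda>0$. The sets $\Omega_\lambda$ decrease with $\lambda$, one has $\triangle_{x_0}(\Omega_{\lambda_1},\Omega_{\lambda_2})\le2|\ln(\lambda_2/\lambda_1)|$, and
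\begin{equation}\label{old}
c(d)\min\big\{\lambda^{-2},\,r_K^{1-1/(2d)}\lambda^{-1/d}\big\}\le\dist(\partial\Omega_\lambda,\partial K)\le\lambda^{-2}.
\end{equation}
Moreover, all inward normal rays of $\partial\Omega_\lambda$ intersect the convex hull of $K$.
\end{thm}

For small $\lambda$ the two sides of \eqref{old} have different orders, and we shall see that neither is the true one. Our purpose is to close this gap for all $\lambda$, all $s$ and all $K$, and to find the exact behavior in the two limits.

Since classical solutions need not exist for general $K$, we use the variational formulation. Let $\E(v,w)=\int(-\Delta)^{s/2}v\,(-\Delta)^{s/2}w\,dx$ and $\E(v)=\E(v,v)$. Let $H^s_0(U)$ be the closure of $C_c^\infty(U)$ in $H^s(\R^d)$. For a compact subset $F$ of a bounded open set $U$ put
\[
\capa(F,U)=\min\{\E(v):\ v\in H^s_0(U),\ v\ge1\text{ quasi everywhere (q.e.) on }F\}.
\]
\emph{Throughout, $K$ is a compact set of positive capacity.} A \emph{variational solution} is a pair $(u,\Omega)$ in which $u$ minimizes
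\[
J_\lambda(v)=\E(v)+\Gamma(1+s)^2\lambda^2\,|\{v>0\}|\qquad\text{among }v\in H^s(\R^d)\text{ with }v\ge1\text{ q.e.\ on }K,
\]
and $\Omega$ is the open set of points near which $u$ is essentially bounded away from zero. Variational solutions always exist. The solution in Theorem \ref{known} is constructed in \cite{JKS2022} as such a minimizer, so all our results apply to it. By a \emph{solution} we mean one of either kind.

Our estimates for fixed $\lambda$ are expressed through
\[
m(x,r)=r^{s-d}\capa\big(K\cap\overline{B_r(x)},B_{2r}(x)\big)
\]
and the two functions
\[
M_K(x)=\sup_{r>0}m(x,r),\qquad g_K(\lambda)=\inf_{z\in K}\ \sup\{r>0:\ m(z,r)>\lambda\}\quad(\sup\emptyset=0).
\]
For the exact constants, put $b_s=\Gamma(s)^2/\Gamma(2s)$ and
\[
\gamma=\frac{\Gamma(\frac d2)}{2^s\pi^{d/2}\Gamma(s)\Gamma(1+s)},\qquad
N(x)=\frac{\Gamma(\frac d2-s)}{4^s\pi^{d/2}\Gamma(s)}|x|^{2s-d},\qquad
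h(R)=\frac{2^{1-s}s\gamma}{d-2s}R^{2s-d}.
\]
If $d=2s=1$, take instead $N(x)=-\frac1\pi\ln|x|$ and $h(R)=-\frac1\pi\ln(2R)$. The \emph{equilibrium measure} $\nu_K$ is the unique probability measure on $K$ that minimizes $I(\nu)=\iint N(x-y)\,d\nu(x)\,d\nu(y)$. Let $V_K=I(\nu_K)$ and let $x_K$ be the barycenter of $\nu_K$. We define two lengths $\ell_\lambda$ and $R_\lambda$ by
\begin{equation}\label{lengths}
\ell_\lambda=(s\,b_s\lambda)^{-1/s},\qquad h(R_\lambda)+\frac{\gamma}{\lambda}R_\lambda^{s-d}=V_K .
\end{equation}
The left side of the last equation decreases strictly in $R_\lambda$ from $+\infty$ to a limit below $V_K$. So $R_\lambda$ is well defined, and $R_\lambda\to\infty$ as $\lambda\to0^+$.

\begin{thm}\label{main}
For $\lambda>0$ let $(u_\lambda,\Omega_\lambda)$ be any variational solution and let $\delta_\lambda=\dist(K,\Omega_\lambda^c)$. The following hold with a constant $C$ depending only on $d$ and $s$.
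\begin{enumerate}[(i)]
\item If $\lambda_1<\lambda_2$, then $\Omega_{\lambda_1}\supset\Omega_{\lambda_2}$. If $K$ is starshaped with respect to a point $x_0$, then the variational solution is unique and $\triangle_{x_0}(\Omega_{\lambda_1},\Omega_{\lambda_2})\le\frac1s|\ln(\lambda_2/\lambda_1)|$.
\item $\{M_K>C\lambda\}\subset\Omega_\lambda\subset\{M_K>\lambda/C\}$.
\item $g_K(C\lambda)\le\delta_\lambda\le g_K(\lambda/C)$.
\item $\delta_\lambda\le\min\{\ell_\lambda,R_\lambda\}$. This also holds for every classical solution.
\end{enumerate}
\end{thm}

\begin{rem}
Let $d>2s$ and let $K$ satisfy the interior ball condition with radius $r_K$. For $z\in K$ the set $K\cap\overline{B_r(z)}$ contains a ball of radius $\frac14\min\{r,r_K\}$, so $m(z,r)\ge c\,r^{s-d}\min\{r,r_K\}^{d-2s}$. Hence (iii) gives
\[
\delta_\lambda\ge c(d,s)\min\big\{\lambda^{-1/s},\ (r_K^{d-2s}/\lambda)^{1/(d-s)}\big\}.
\]
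When $K$ is a ball, both inequalities can be reversed up to a constant. So this is the optimal form of the lower bound in \eqref{old}.
\end{rem}

The next two theorems show that neither length in (iv) can be reduced by a constant factor.

\begin{thm}\label{small}
There are $\lambda_0,C>0$, depending on $K$, $d$ and $s$, such that the following hold for $\lambda<\lambda_0$.
\begin{enumerate}[(i)]
\item The variational solution is unique. If $K$ has an interior point, every classical solution coincides with it.
\item $\Omega_\lambda=\{x_K+r\theta:\ |\theta|=1,\ 0\le r<\varrho_\lambda(\theta)\}$, where
$\sup|\varrho_\lambda-R_\lambda|+\Lip(\varrho_\lambda)\le C/R_\lambda$.
\item If $\lambda_1<\lambda_2<\lambda_0$, then
$\displaystyle\triangle_{x_K}(\Omega_{\lambda_1},\Omega_{\lambda_2})\le\Big(\frac1{d-s}+\frac{C}{R_{\lambda_2}^2}\Big)\ln\frac{\lambda_2}{\lambda_1}$.
\item If $d\ge2$ and the origin is placed at $x_K$, then uniformly in $\theta$
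\[
\lim_{\lambda\to0^+}R_\lambda\big(\varrho_\lambda(\theta)-R_\lambda\big)=\int_K\Big[\frac{1-s}{d-s}|y|^2+\frac{d+2}{2(d+s)}\big(d\,(y\cdot\theta)^2-|y|^2\big)\Big]\,d\nu_K(y).
\]
\end{enumerate}
\end{thm}

\begin{rem}
By (ii), $\delta_\lambda=R_\lambda-\max_{y\in K}|y-x_K|+O(1/R_\lambda)$. For $s=1/2$ and $\lambda\to0^+$ this gives
\[
\delta_\lambda\sim\Big(\frac{\sqrt2\,\Gamma(d/2)}{\pi^{1+d/2}\,V_K\,\lambda}\Big)^{2/(2d-1)}\quad(d\ge2),\qquad
\delta_\lambda\sim\frac1{2\lambda^2\ln^2\lambda}\quad(d=1).
\]
Part (ii) also shows that the normal lines of $\partial\Omega_\lambda$ pass within distance $C/R_\lambda$ of the single point $x_K$. For small $\lambda$ this sharpens the last assertion of Theorem \ref{known}. By \eqref{lengths}, the constant $1/(d-s)$ in (iii) is optimal when $d\ge2s$.
\end{rem}

If $K$ is of class $C^2$, let $\kappa_1,\dots,\kappa_{d-1}$ be the principal curvatures of $\partial K$, positive for a ball. For $z\in\partial K$ and small $\ell>0$ set
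\[
\begin{array}{lll}
\omega(\ell)=\ell^{2s}, & \displaystyle\cH(z)=\frac{c_{d,s}\,b_s}{2\Gamma(1+2s)}\,\mathrm{P.V.}\!\int\frac{1_{K^c}(y)-1_K(y)}{|y-z|^{d+2s}}\,dy & \text{if } s<\frac12\text{ or }d=1,\\[3mm]
\omega(\ell)=\ell\ln\frac1\ell, & \cH(z)=\frac12\sum_i\kappa_i(z) & \text{if } s=\frac12,\ d\ge2,\\[2mm]
\omega(\ell)=\ell, & \cH(z)=\frac1{2(2s-1)}\sum_i\kappa_i(z) & \text{if } s>\frac12,\ d\ge2.
\end{array}
\]
For $x$ near $\partial K$ we denote by $x^*$ the nearest point of $\partial K$.

\begin{thm}\label{large}
Let $K$ be the closure of a bounded open set of class $C^2$, and let $(u_\lambda,\Omega_\lambda)$ be variational solutions. As $\lambda\to+\infty$, uniformly for $x\in\partial\Omega_\lambda$,
\[
\dist(x,K)=\ell_\lambda\Big(1-\omega(\ell_\lambda)\big(\cH(x^*)+o(1)\big)\Big).
\]
In particular, $\delta_\lambda\sim4/(\pi^2\lambda^2)$ when $s=1/2$.
\end{thm}

\begin{rem}
Smoothness of the free boundary is neither used nor claimed. Theorem \ref{main} (i)--(iii) and Theorem \ref{large} make no assertion about classical solutions that are not minimizers.
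\end{rem}

For the Laplacian, monotonicity and distance estimates can be found in \cite{AM1995,FR1997}, and a large parameter limit is studied in \cite{S2026}. Gustafsson and Shahgholian \cite{GS1996} showed that a sufficiently concentrated source forces a minimizer to be positive on a ball, which is a local relative of the first inclusion in Theorem \ref{main} (ii). Lemmas \ref{inside} and \ref{outside} below adapt the replacement and nondegeneracy arguments of Alt and Caffarelli \cite{AC1981} to balls that meet $K$. Theorem \ref{main} (i) is a routine extension of arguments in \cite{AM1995,JKS2022}. Comparison with touching balls and with homothetic copies of a solution is classical and is the method of \cite{JKS2024}. Here we move the solution but keep its source on $K$, which makes starshapedness unnecessary for small $\lambda$. The three regimes in Theorem \ref{large} are those known from nonlocal threshold dynamics \cite{CS2010}.

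Section \ref{prelim} collects the tools and proves the basic lemmas on minimizers. Section \ref{proofs} contains the proofs of Theorems \ref{main}, \ref{small} and \ref{large}.

\section{Preliminaries}\label{prelim}

We write $B_r=B_r(0)$. In this section constants depend only on $d$ and $s$. We often use the inequality $\E(v,v_+)\ge\E(v_+)$.

We first recall some potential theory, see \cite{BBKRSV2009,FOT2011,L1972}. Let $U$ be bounded and open. Its Green function $G_U$, extended by zero, increases with $U$. The regular part $H_U(x,y)=N(x-y)-G_U(x,y)$ is continuous on $U\times U$. The minimizer defining $\capa(F,U)$ is $p_{F,U}=G_U\mu$, where $\mu$ is a measure on $F$ of mass $\capa(F,U)$. It has the following properties.
\begin{enumerate}[(P1)]
\item $0\le p_{F,U}\le1$ everywhere and $p_{F,U}=1$ q.e.\ on $F$. If $w\in H^s_0(U)$ vanishes q.e.\ on $F$, then $\E(p_{F,U},w)=0$.
\item $p_{F,U}$ increases with $F$ and with $U$. If $\mu'$ is a measure on $F$ and $G_U\mu'\le1$ on $F$, then $G_U\mu'\le p_{F,U}$.
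\item If $\mu\neq0$, then $\mu/\mu(F)$ minimizes $\iint G_U\,d\sigma\,d\sigma$ among probability measures $\sigma$ on $F$, and the minimum is $1/\capa(F,U)$.
\end{enumerate}
For $F=K$ we write $p_U$, $\mu_U$ and $\sigma_U=\mu_U/\capa(K,U)$.

If $U$ is smooth, then $P_U(y,\xi)=D^s_U[G_U(\cdot,y)](\xi)$ exists for $y\in U$ and $\xi\in\partial U$, see \cite{RS2014}. For a ball \cite{BGR1961,Bu2016},
\begin{equation}\label{green}
G_{B_R}(x,y)=\frac{s\gamma}{2^s}\int_0^{\frac{(R^2-|x|^2)(R^2-|y|^2)}{R^2}}\frac{t^{s-1}\,dt}{(t+|x-y|^2)^{d/2}},\qquad
P_{B_R}(y,\xi)=\gamma\,\frac{(R^2-|y|^2)^s}{R^s|\xi-y|^d}.
\end{equation}
Consequently
\begin{equation}\label{robin}
H_{B_R}(x,y)=h(R)+R^{2s-d}\,\widehat H(x/R,y/R),
\end{equation}
where $\widehat H$ is smooth near $(0,0)$, vanishes at that point, and is even under $(x,y)\mapsto(-x,-y)$. The Poisson kernel of $B_r$ is a constant multiple of $(r^2-|x|^2)^s(|y|^2-r^2)^{-s}|x-y|^{-d}$. Differentiating it, we see that if $k\ge0$ in $\R^d$ and $k$ is $s$-harmonic in $B_{R/2}$, then
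\begin{equation}\label{grad}
|\nabla^jk(y)|\le CR^{-j}k(y')\qquad\text{for }y,y'\in B_{R/4},\ j=0,1,2 .
\end{equation}

On the real line let
\[
\beta(\tau)=\frac{(\tau(1-\tau))^{s-1}}{b_s}1_{(0,1)}(\tau),\qquad f(\tau)=\int_\tau^\infty\beta,\qquad q(\tau)=\frac{(\tau(1-\tau))_+^s}{b_s}.
\]
The following identities on $(0,1)$ are classical \cite{BGR1961,BBKRSV2009,L1972}:
\begin{equation}\label{oned}
\Ls f=0,\qquad\Ls q=\frac{\Gamma(1+2s)}{b_s},\qquad\int\beta(\tau)\,|\tau-\cdot|^{1-2s}\,d\tau=\frac{\pi}{b_s\sin\pi s}.
\end{equation}
Note that $f(1-\tau)\sim\tau^s/(sb_s)$ as $\tau\to0^+$.

We turn to minimizers. Truncation at the levels $0$ and $1$ lowers $J_\lambda$, and $\|v\|_2^2\le|\{v>0\}|$ when $0\le v\le1$. So minimizers exist by the direct method and take values in $[0,1]$. If $u$ is a minimizer for $(K,\lambda)$, then $u(\cdot/t)$ is one for $(tK,t^{-s}\lambda)$. Away from $K$ the local theory applies.

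\begin{prop}[\cite{CRS2010,A2012,EKPSS2021} and {\cite[Proposition 2.1]{FR2024}}]\label{local}
A minimizer $u$ is locally $C^s$ in $\R^d\setminus K$ and is $s$-harmonic in $\{u>0\}\setminus K=\Omega\setminus K$. Let $\xi\in\partial\Omega\setminus K$ and $t_j\to0^+$. Then a subsequence of $t_j^{-s}u(\xi+t_j\,\cdot)$ converges locally uniformly to a nonzero function $u_0$. This function is homogeneous of degree $s$, H\"older continuous of order $s$ and $s$-subharmonic in $\R^d$, and it minimizes $J_\lambda$ under compactly supported perturbations. If $u_0=a(x\cdot n)_+^s$ with $|n|=1$, then $a=\lambda$.
\end{prop}

We need the free boundary condition only in the following well known form.

\begin{lemma}\label{touch}
Let $(u,\Omega)$ be a solution. Suppose that $\xi\in\partial\Omega\setminus K$ lies on the boundary of a ball contained in $\Omega$ or in $\Omega^c$. Let $n$ be the unit normal to the ball at $\xi$, inward in the first case and outward in the second. Then $t^{-s}u(\xi+tn)\to\lambda$ as $t\to0^+$.
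\end{lemma}
\begin{proof}
For classical solutions this is the definition. For minimizers it suffices to show that each limit $u_0$ in Proposition \ref{local} is a multiple of $(x\cdot n)_+^s$. Let $\Pi=\{x\cdot n>0\}$.

If the ball lies in $\Omega$, then $u_0$ is $s$-harmonic in $\Pi$. The Poisson formula in balls exhausting $\Pi$ and Fatou's lemma give $u_0(n)\ge c\int_{\Pi^c}u_0(y)|y\cdot n|^{-s}|n-y|^{-d}dy$. By homogeneity this integral diverges unless $u_0=0$ on $\Pi^c$. Thus $u_0=0$ on $\Pi^c$ in both cases.

It follows that $A(x\cdot n)_+^s-u_0\ge0$ for some $A$. This function dominates the Green potential in $\Pi$ of the measure $-\Ls u_0\ge0$, which is homogeneous of degree $-s$. For fixed $x$ and large $|y|$, the Green function $G_\Pi(x,y)$ is comparable to $(y\cdot n)^s|y|^{-d}$. So the potential is infinite unless the measure vanishes in $\Pi$. Hence $u_0$ is $s$-harmonic in $\Pi$, and the boundary Harnack principle shows that it is a multiple of $(x\cdot n)_+^s$.
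\end{proof}

If $(u,\Omega)$ is a solution with $\Omega$ bounded and $K\subset\Omega$, then
\begin{equation}\label{rep}
u=p_\Omega=G_\Omega\mu_\Omega\qquad\text{in }\Omega\setminus K.
\end{equation}
For a classical solution this is uniqueness in the Dirichlet problem. A minimizer lies in $H^s_0(\Omega)$, because $(u-\eps)_+$ has compact support in $\Omega$. It therefore minimizes $\E$ in the class defining $\capa(K,\Omega)$.

\begin{lemma}\label{mono}
Let $u_i$ be a minimizer for $(K_i,\lambda_i)$, $i=1,2$. If $K_1\supset K_2$ and $\lambda_1<\lambda_2$, then $u_1\ge u_2$.
\end{lemma}
\begin{proof}
Let $v=\max\{u_1,u_2\}$, $w=\min\{u_1,u_2\}$ and $Z=\{u_2>0=u_1\}$. Since $\E(v)+\E(w)\le\E(u_1)+\E(u_2)$, we have
\[
J_{\lambda_1}(v)+J_{\lambda_2}(w)\le J_{\lambda_1}(u_1)+J_{\lambda_2}(u_2)-\Gamma(1+s)^2(\lambda_2^2-\lambda_1^2)|Z|.
\]
Hence $|Z|=0$ and $v$ is a minimizer for $(K_1,\lambda_1)$. The functions $u_1$, $v$ and $(u_1+v)/2$ have the same positivity set up to null sets. Strict convexity of $\E$ gives $v=u_1$.
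\end{proof}

In the next two lemmas $(u,\Omega)$ is a variational solution. Note that passing from $u$ to $u(r\,\cdot)$ multiplies both $\lambda$ and $m$ by $r^s$.

\begin{lemma}\label{inside}
There is $C_1$ such that $m(x,r)>C_1\lambda$ implies $B_{2r}(x)\subset\Omega$.
\end{lemma}
\begin{proof}
We may assume $x=0$ and $r=1$. Put $m=m(0,1)$ and $p=p_{K\cap\overline{B_1},B_2}$. By \eqref{green},
\begin{equation}\label{p}
p(y)\ge c\,m\,(2-|y|)^s\quad\text{in }B_2,\qquad\int p\le Cm .
\end{equation}
Let $v$ minimize $\E$ among the functions with $v-u\in H_0^s(B_2)$ and $v\ge1$ q.e.\ on $K$. The function $w=(p-v)_+\in H^s_0(B_2)$ vanishes q.e.\ on $K$, so $\E(p,w)=0\le\E(v,w)$. Thus $\E(w)\le\E(p-v,w)\le0$, that is, $v\ge p$.

Let $Z=B_2\cap\{u=0\}$. From $\E(v,u-v)\ge0$ and $J_\lambda(u)\le J_\lambda(v)$ we get
\[
\E(u-v)\le\E(u)-\E(v)\le\Gamma(1+s)^2\lambda^2|Z|.
\]
On the other hand, keeping in the double integral for $\E$ only the interaction between $B_2$ and $B_2^c$,
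\[
\E(u-v)\ge c\int_{B_2}\frac{(u-v)^2}{(2-|y|)^{2s}}\,dy\ge c\,m^2|Z|.
\]
If $m>C_1\lambda$ with $C_1$ large, then $|Z|=0$ and $u=v\ge p$. So $B_2\subset\Omega$.
\end{proof}

\begin{lemma}\label{outside}
There is $c_1>0$ with the following property. If $0<r_0\le\ell_\lambda$ and $m(x,r)\le c_1\lambda$ for all $r\ge r_0$, then $B_{r_0}(x)\not\subset\Omega$.
\end{lemma}
\begin{proof}
Let $x=0$ and put
\[
T(r)=r^s\int_{\R^d}\frac{u(y)}{(r+|y|)^{d+2s}}\,dy .
\]
Then $0<T(r)\le Cr^{-s}$, and $T$ scales like $\lambda$ and $m$. Write $T=T(1)$, and let $m$ and $p$ be as in \eqref{p}.

\emph{Step 1: one scale.} For $\rho\in(\frac34,1)$ let $k_\rho$ be the $s$-harmonic replacement of $u$ in $B_\rho$. On $B_{1/2}$ we have $k_\rho\le C\int_{|y|>\rho}u(y)(|y|^2-\rho^2)^{-s}|y|^{-d}dy$. The average of the right side over $\rho$ is at most $C_0T$. Fix $\rho$ such that $k_\rho\le C_0T$ on $B_{1/2}$. Fix also $\zeta\in C_c^\infty(B_{3/4})$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{1/2}$. For $\tau\ge0$ set
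\[
\Phi=(1+\tau)p+k_\rho-\tau\zeta,\qquad w=(u-\Phi)_+ .
\]
We have $\Phi\ge u$ outside $B_\rho$, and $\Phi\ge1$ q.e.\ on $K\cap\overline{B_1}$. So $w\in H^s_0(B_\rho)$ and $w=0$ q.e.\ on $K$. Therefore $\E(p,w)=\E(k_\rho,w)=0$, and
\[
\E(u,w)=\E(u-\Phi,w)+\E(\Phi,w)\ge\E(w)-\tau\E(\zeta,w).
\]
Comparing $u$ with the competitor $u-w=\min\{u,\Phi\}$, we obtain
\begin{equation}\label{key}
\Gamma(1+s)^2\lambda^2\,|\{u>0\ge\Phi\}|\le\E(u-w)-\E(u)\le2\tau\E(\zeta,w)-\E(w)\le\tau^2\E(\zeta).
\end{equation}
For $\tau=0$ this forces $w=0$, so $u\le p+C_0T$ on $B_{1/2}$. For $\tau\ge2C_0T$ we have $\Phi\le(1+\tau)p-\tau/2$ on $B_{1/2}$. Then \eqref{key}, \eqref{p} and Chebyshev's inequality give
\begin{equation}\label{measure}
|\{u>0\}\cap B_{1/2}|\le C\Big(\frac{\tau^2}{\lambda^2}+\frac m\tau+m\Big)\qquad\text{for }\tau\ge2C_0T.
\end{equation}
Taking $\tau=2C_0T$ and using $T\le C$, we find
\[
\int_{B_{1/2}}u\le\int p+C_0T\,|\{u>0\}\cap B_{1/2}|\le C\big(m+\lambda^{-2}T^3\big).
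\]

\emph{Step 2: iteration.} Splitting the integral at $|y|=\frac12$ gives $T(\vartheta)\le\vartheta^{-d-s}\int_{B_{1/2}}u+3^{d+2s}\vartheta^s\,T$. Fix $\vartheta$ with $3^{d+2s}\vartheta^s=\frac12$. By Step 1 and scaling,
\[
T(\vartheta r)\le\tfrac12T(r)+C_2\big(m(0,r)+\lambda^{-2}T(r)^3\big)\qquad\text{for all }r>0 .
\]
Let $c_1=\eps^3$, where $C_2\eps^2\le\frac14$. If $r\ge r_0$ and $T(r)\le\eps\lambda$, it follows that $T(\vartheta r)\le\eps\lambda$. Since $T(r)\to0$ as $r\to\infty$, we conclude that $T(r)\le\eps\lambda$ for all $r\ge r_0$.

Finally, rescale so that $r_0=\frac12$. Then $\lambda\le C$, because $r_0\le\ell_\lambda$. Now \eqref{measure} with $\tau=2C_0\eps\lambda$ gives $|\{u>0\}\cap B_{1/2}|\le C\eps^2$. This is less than $|B_{1/2}|$ if $\eps$ is small.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
(i): The inclusion follows from Lemma \ref{mono}. Let $K$ be starshaped with respect to $x_0=0$, and let $u_1,u_2$ be minimizers for $\lambda_1\le\lambda_2$. If $t<(\lambda_1/\lambda_2)^{1/s}$, then $tK\subset K$, and Lemma \ref{mono} gives $u_1(\cdot/t)\le u_2$ and $u_2(\cdot/t)\le u_1$. This is the bound for $\triangle_{x_0}$. For $\lambda_1=\lambda_2$ we let $t\to1$ and obtain uniqueness.

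(ii): This is immediate from Lemmas \ref{inside} and \ref{outside}. Since $m(x,r)\le Cr^{-s}$, and $m(x,r)=0$ for $r<\dist(x,K)$, it implies
\begin{equation}\label{bounded}
\Omega_\lambda\subset\{x:\ \dist(x,K)\le C\ell_\lambda\}.
\end{equation}

(iv): We drop the index $\lambda$ from $u,\Omega,\delta$. We may assume $\delta>0$, so \eqref{rep} holds. Let $a=\max_Kx_1$ and $b=\max_{\overline\Omega}x_1\ge a+\delta$. By \eqref{oned} and the maximum principle in $\Omega\cap\{x_1>a\}$, we have $u(x)\le f\big(\frac{x_1-a}{b-a}\big)$. Lemma \ref{touch} at a point of $\partial\Omega\cap\{x_1=b\}$ gives $sb_s\lambda\le(b-a)^{-s}$. Hence $\delta\le\ell_\lambda$.

For the second bound, place the origin at the barycenter of $\sigma_\Omega$. Let $B_R$ be the smallest centered ball containing $\Omega$, and let $\xi\in\partial B_R\cap\partial\Omega$. For $y\in K$ put $r=|\xi-y|\in[\delta,2R]$. Since $|y|\ge|R-r|$, we have $R^2-|y|^2\le r(2R-r)$, and so
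\[
P_{B_R}(y,\xi)\le\gamma\,\delta^{s-d}(2-r/R)^s .
\]
By the choice of the origin, $\int r\,d\sigma_\Omega\ge|\xi|=R$. Since $u\le G_{B_R}\mu_\Omega$, Lemma \ref{touch} and Jensen's inequality yield
\begin{equation}\label{jensen}
\lambda\le\gamma\,\delta^{s-d}\capa(K,\Omega).
\end{equation}

It remains to bound the capacity. The quantity $\int\phi\,G_U\phi=\max_{v\in H^s_0(U)}\big(2\int\phi v-\E(v)\big)$ increases with $U$. So if $B_L\supset\Omega$, the continuous kernel $H_\Omega-H_{B_L}=G_{B_L}-G_\Omega$ is positive semidefinite on $\Omega$. By \eqref{robin}, $H_{B_L}-h(L)=O(L^{2s-d-2})\to0$ on $\Omega\times\Omega$ as $L\to\infty$. Hence, for $x,y\in K$,
\[
H_\Omega(x,y)\le\tfrac12\big(H_\Omega(x,x)+H_\Omega(y,y)\big)\le h(\delta),
\]
where the last step uses $B_\delta(x),B_\delta(y)\subset\Omega$. By (P3), $1/\capa(K,\Omega)\ge V_K-h(\delta)$. With \eqref{jensen} this gives $V_K\le h(\delta)+\gamma\delta^{s-d}/\lambda$, that is, $\delta\le R_\lambda$.

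(iii): Lemma \ref{inside} gives $\delta_\lambda\ge g_K(C_1\lambda)$. Suppose that $\delta_\lambda>g_K(c_1\lambda)$. Then some $z\in K$ satisfies $m(z,r)\le c_1\lambda$ for all $r\ge\delta_\lambda$. By (iv), Lemma \ref{outside} applies with $r_0=\delta_\lambda$. It gives $B_{\delta_\lambda}(z)\not\subset\Omega_\lambda$, a contradiction.
\end{proof}

We next prepare the proof of Theorem \ref{small} with two lemmas. From now on constants may depend on $K$. Until the end of that proof we assume $x_K=0$, fix $r_1\ge1$ with $K\subset B_{r_1}$, and put $\eta_R=R^{2s-d-2}$. Note that $\eta_R=o(1/R)$, and that $V_K-h(R)\ge cR^{2s-d}$ for large $R$.

\begin{lemma}\label{near}
Fix $L>0$. Let $R$ be large and let $U$ be open with $B_{R-L/R}\subset U\subset B_{R+L/R}$. Then the supremum norm and the Lipschitz constant of $H_U-h(R)$ on $B_{4r_1}\times B_{4r_1}$ are $O(\eta_R)$. Moreover,
\[
\frac1{\capa(K,U)}=V_K-h(R)+O(\eta_R),\qquad\Big|\int\phi\,d(\sigma_U-\nu_K)\Big|\le C\eta_R\Lip(\phi)
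\]
for every Lipschitz function $\phi$ on $B_{2r_1}$. The constants may depend on $L$.
\end{lemma}
\begin{proof}
For the balls $B^\pm=B_{R\pm L/R}$ the first claim follows from \eqref{robin}. The kernel $k=G_{B^+}-G_U$ is nonnegative and is $s$-harmonic in $U$ in each variable. On $B_{4r_1}\times B_{4r_1}$ it satisfies $k\le H_{B^-}-H_{B^+}\le C\eta_R$. By \eqref{grad} the claim therefore holds for $H_U=H_{B^+}+k$. The formula for the capacity now follows from (P3).

The signed measure $\alpha=\sigma_U-\nu_K$ has total mass zero, so $I(\alpha)=(2\pi)^{-d}\int|\widehat\alpha(\xi)|^2|\xi|^{-2s}d\xi$. Cutting off $\phi-\phi(0)$ outside $B_{r_1}$ and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{dual}
\Big|\int\phi\,d\alpha\Big|\le C\Lip(\phi)\,I(\alpha)^{1/2}.
\end{equation}
Using the minimality of $\nu_K$, then that of $\sigma_U$, and then \eqref{dual}, we find
\[
I(\alpha)\le I(\sigma_U)-I(\nu_K)\le\iint H_U\,d(\sigma_U+\nu_K)\,d\alpha\le C\eta_R\,I(\alpha)^{1/2}.
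\]
So $I(\alpha)^{1/2}\le C\eta_R$, and \eqref{dual} completes the proof.
\end{proof}

\begin{lemma}\label{ellipsoid}
Let $d\ge2$, let $Z$ be a symmetric matrix with trace zero, and put $Q_\eps=\mathrm{Id}+\eps Z$. As $\eps\to0$, uniformly for $|\theta|=1$,
\[
P_{Q_\eps B_1}(0,Q_\eps\theta)=\gamma\big(1-(d+s)\,\eps\,Z\theta\cdot\theta+O(\eps^2)\big).
\]
\end{lemma}
\begin{proof}
Let $\widetilde N$ be a smooth radial function equal to $N$ outside $B_{1/2}$, and let $\phi=\Ls\widetilde N$. If $U\supset\overline{B_{1/2}}$, then $G_U\phi=G_U(\cdot,0)-N+\widetilde N$, which equals $G_U(\cdot,0)$ outside $B_{1/2}$. Put $v_\eps=(G_{Q_\eps B_1}\phi)\circ Q_\eps$. By \eqref{green},
\[
v_0=(1-|x|^2)_+^s\,\chi(|x|^2),\qquad\chi\in C^\infty[0,1],\quad\chi(1)=2^{-s}\gamma,\quad\chi'(1)=-\frac{d}{2(1+s)}\chi(1).
\]
We have $L_\eps v_\eps=\phi\circ Q_\eps$ in $B_1$, where $L_\eps$ is the operator with kernel $c_{d,s}\det(Q_\eps)|Q_\eps z|^{-d-2s}$. In polar coordinates $L_\eps=\int_{|e|=1}a_\eps(e)(-\partial_e^2)^s\,de$, where $a_\eps>0$ is smooth in $(\eps,e)$.

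By \eqref{oned} applied on chords, $(-\partial_e^2)^s(1-|x|^2)_+^s=\Gamma(1+2s)$ in $B_1$. Hence, for smooth $\psi$, the function $(-\partial_e^2)^s[(1-|x|^2)_+^s\psi]$ is bounded in $B_1$ uniformly in $e$. Indeed, the cross term in the product rule is at most $C\int_\R\min\{|t|^{1+s},1\}|t|^{-1-2s}dt$. On such functions, therefore, $L_\eps=L_0+\eps L'+O(\eps^2)$ uniformly in $B_1$, where $L'=\partial_\eps L_\eps|_{\eps=0}$.

Since $Zx\cdot x$ is harmonic, the classical Poisson formula and \eqref{green} show that $w=(1-|x|^2)_+^{s-1}Zx\cdot x$ is a multiple of $\int_{|\theta|=1}P_{B_1}(x,\theta)\,Z\theta\cdot\theta\,d\theta$. So $w$ is $s$-harmonic in $B_1$. The function
\[
\dot v=Zx\cdot\nabla v_0+2s\chi(1)w=2(1-|x|^2)_+^s\,(Zx\cdot x)\Big(\chi'(|x|^2)+s\,\frac{\chi(1)-\chi(|x|^2)}{1-|x|^2}\Big)
\]
is again $(1-|x|^2)^s_+$ times a smooth function. At each fixed point of $B_1$ we have $L_\eps(v_0\circ Q_\eps)=\phi\circ Q_\eps$ for small $\eps$. As $v_0\in W^{1,1}(\R^d)\cap C^\infty(B_1)$, we may differentiate at $\eps=0$, and we get $L'v_0+L_0\dot v=Zx\cdot\nabla\phi$. Thus $L_\eps(v_\eps-v_0-\eps\dot v)=O(\eps^2)$ uniformly in $B_1$. The maximum principle gives
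\[
|v_\eps-v_0-\eps\dot v|\le C\eps^2(1-|x|^2)_+^s .
\]
As $x\to\theta$ we have $\dot v/v_0\to-d\,Z\theta\cdot\theta$. Also, the gradient of $1-|Q_\eps^{-1}y|^2$ at $y=Q_\eps\theta$ has length $2(1-\eps Z\theta\cdot\theta+O(\eps^2))$. The formula follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
We consider variational solutions, and also classical ones if $K$ has an interior point.

\emph{Step 1: comparison with balls.} Any fixed ball lies in $\Omega$ once $\lambda$ is small. For variational solutions this follows from Lemma \ref{inside}. For a classical solution, let $\overline{B_{2r}(z)}\subset K$ and let $B_t(z)$ be the largest concentric ball in $\Omega$. Then (P2), \eqref{green} and Lemma \ref{touch} give $\lambda\ge c\,t^{s-d}\capa(\overline{B_r},B_t)$, which forces $t\to\infty$ as $\lambda\to0^+$.

For $y\in K$, $|\theta|=1$ and large $R$, Taylor's formula gives
\begin{equation}\label{taylor}
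\frac{P_{B_R}(y,R\theta)}{\gamma R^{s-d}}=1+\frac{d\,(y\cdot\theta)}R+\frac{(1-s)|y|^2+\frac{d+2}2\big(d\,(y\cdot\theta)^2-|y|^2\big)}{R^2}+O(R^{-3}).
\end{equation}
Put $\Lambda(R)=\gamma R^{s-d}/(V_K-h(R))$, so that $\Lambda(R_\lambda)=\lambda$. By Lemma \ref{near}, the barycenter of $\sigma_{B_R}$ is $O(\eta_R)$, and so $D^s_{B_R}p_{B_R}=\Lambda(R)(1+O(R^{-2}))$ on $\partial B_R$. Let $B_{R_-}$ be the largest centered ball in $\Omega$ and $B_{R_+}$ the smallest one containing it. Then $p_{B_{R_-}}\le p_\Omega\le p_{B_{R_+}}$, and Lemma \ref{touch} gives
\[
\Lambda(R_-)(1-CR_-^{-2})\le\Lambda(R_\lambda)\le\Lambda(R_+)(1+CR_+^{-2}).
\]
Since $R^{d-s}\Lambda(R)$ is decreasing, it follows that $(R_\lambda/R_-)^{d-s}\le1+CR_-^{-2}$ and $(R_+/R_\lambda)^{d-s}\le1+CR_\lambda^{-2}$. Hence, with $L$ independent of $\lambda$,
\begin{equation}\label{annulus}
B_{R_\lambda-L/R_\lambda}\subset\Omega\subset B_{R_\lambda+L/R_\lambda}.
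\end{equation}

\emph{Step 2: sliding along spirals.} Let $(u,\Omega)$ and $(u',\Omega')$ be solutions for small $\lambda$ and $\lambda'$. Write $R=R_\lambda$ and assume $R_{\lambda'}\ge\frac34R$. Let $A$ be a skew-symmetric matrix such that $\eps=(1+\|A\|)/R^2\le\eps_0$, where $\eps_0$ is a small constant. Put $S_\tau=e^{-\tau(\mathrm{Id}+A)}$. By \eqref{annulus}, $S_\tau\overline\Omega\subset\Omega'$ for $\tau\ge\ln2$. Let $\tau_*<\ln 2$ be the largest $\tau\ge0$ for which this inclusion fails, with $\tau_*=0$ if there is none. We claim that
\begin{equation}\label{slide}
\tau_*>0\quad\Longrightarrow\quad\lambda'\ge\lambda\,e^{(d-s-C\eps)\tau_*}.
\end{equation}

Take $\tau$ slightly larger than $\tau_*$. Choose $\xi\in\partial\Omega$ and $\xi'\in\partial\Omega'$ such that $a=\xi'-S_\tau\xi$ realizes the distance from $S_\tau\overline\Omega$ to $\R^d\setminus\Omega'$. Then $a\ne0$, and $a\to0$ as $\tau\downarrow\tau_*$, so we may assume $|a|\le\tau/R$. The map $Sx=S_\tau x+a$ satisfies $K\subset S\Omega\subset\Omega'$ and $S\xi=\xi'$. For $y\in K$ we have $S^{-1}y\in B_{4r_1}$ and $|S^{-1}y-y|\le C\eps R^2\tau$.

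Put $\widetilde H=H_\Omega-h(R)$. By scaling, for $x,y\in K$,
\[
G_{S\Omega}(x,y)=e^{(d-2s)\tau}G_\Omega(S^{-1}x,S^{-1}y)=N(x-y)-h(e^{-\tau}R)-e^{(d-2s)\tau}\widetilde H(S^{-1}x,S^{-1}y).
\]
In all cases $h'(R)=-2^{1-s}s\gamma R^{2s-d-1}$. So Lemma \ref{near} gives
\[
G_{S\Omega}\le G_\Omega-(c-C\eps)\,\tau R^{2s-d}\le G_\Omega\qquad\text{on }K\times K
\]
if $\eps_0$ is small. Hence $G_{S\Omega}\mu_\Omega\le1$ on $K$, and (P2) yields $p_{\Omega'}\ge p_{S\Omega}\ge G_{S\Omega}\mu_\Omega$. For $x\in\Omega$ near $\xi$ and $k=G_\Omega(x,\cdot)$ this reads
\[
u'(Sx)\ge e^{(d-2s)\tau}\int k(S^{-1}y)\,d\mu_\Omega(y).
\]
By \eqref{grad}, $|\nabla k(0)|\le Ck(0)/R$ and
\[
k(S^{-1}y)-k(y)=\nabla k(0)\cdot(S^{-1}y-y)+O(\eps\tau)\,k(0)\qquad\text{for }y\in K .
\]
The barycenter $b$ of $\sigma_\Omega$ satisfies $|b|\le C/R$, so $|S^{-1}b-b|\le C\eps R\tau$. Integrating, and using $k(0)\le C\min_Kk$, we obtain
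\[
u'(Sx)\ge e^{(d-2s)\tau}(1-C\eps\tau)\,u(x).
\]
The ball $B_{|a|}(S_\tau\xi)$ touches $\partial\Omega'$ from inside at $\xi'$. The ball $B_{|a|}(\xi')$ touches $\partial(S_\tau\Omega)$ from outside at $S_\tau\xi$. In both cases the normal in Lemma \ref{touch} is $-a/|a|$. That lemma gives $e^{-s\tau}\lambda'\ge e^{(d-2s)\tau}(1-C\eps\tau)\lambda$, which proves \eqref{slide}.

\emph{Step 3: proof of (i)--(iii).} Decrease $\eps_0$ so that $C\eps_0<d-s$ in \eqref{slide}. For $\lambda'=\lambda$ we then have $\tau_*=0$, that is,
\begin{equation}\label{spiral}
S_\tau\overline\Omega\subset\Omega'\qquad\text{for all }\tau>0 .
\end{equation}
Take $A=0$. Since $\Omega$ is open, \eqref{spiral} implies $\Omega\subset\Omega'$. By symmetry and \eqref{rep} we get (i). With $\Omega'=\Omega$ we also see that $\Omega$ has a radial function $\varrho_\lambda$.

If $d\ge2$, let $A$ generate a rotation in an arbitrary plane, with $\|A\|=\eps_0R^2/2$. Then \eqref{spiral} shows that $|\ln\varrho_\lambda(\theta)-\ln\varrho_\lambda(\theta')|$ is at most $2/(\eps_0R^2)$ times the angle between $\theta$ and $\theta'$. Together with \eqref{annulus} this proves (ii). For $d=1$, \eqref{annulus} alone suffices.

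If $\lambda'>\lambda$ is close to $\lambda$, then Theorem \ref{main} (i) and \eqref{slide} with $A=0$ give
\[
0\le\ln\varrho_\lambda-\ln\varrho_{\lambda'}\le\frac{\ln(\lambda'/\lambda)}{d-s-CR_\lambda^{-2}} .
\]
Summing over a fine partition of $[\lambda_1,\lambda_2]$ proves (iii).

\emph{Step 4: proof of (iv).} Let $R=R_\lambda$. Define a symmetric matrix $Z$ with trace zero by
\[
Z\theta\cdot\theta=\frac{d+2}{2(d+s)}\int\big(d\,(y\cdot\theta)^2-|y|^2\big)\,d\nu_K(y),\qquad|\theta|=1 .
\]
Put $Q=\mathrm{Id}+R^{-2}Z$. For $r=R+O(1/R)$ consider the ellipsoid $E_r=QB_r$ and the point $\xi=rQ\theta$. By Blaschke's rolling theorem there are balls $B^-\subset E_r\subset B^+$, tangent at $\xi$, with radii $R+O(1/R)$ and centers $O(1/R)$. By \eqref{green}, $P_{B^+}(0,\xi)-P_{B^-}(0,\xi)=O(R^{s-d-2})$. Apply \eqref{grad} to $G_{B^+}(x,\cdot)-G_{E_r}(x,\cdot)$, divide by $|x-\xi|^s$, and let $x\to\xi$ along the normal. For $y\in K$ this gives
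\begin{align*}
P_{E_r}(y,\xi)-P_{E_r}(0,\xi)&=P_{B^+}(y,\xi)-P_{B^+}(0,\xi)+O(R^{s-d-3})\\
&=P_{B_R}(y,R\theta)-P_{B_R}(0,R\theta)+O(R^{s-d-3}).
\end{align*}
Now use Lemma \ref{ellipsoid} for $P_{E_r}(0,\xi)$ and \eqref{taylor} for the right side, and integrate against $\mu_{E_r}$ with the help of Lemma \ref{near}. Here $\eta_R=o(R^{-2})$, because $d>2s$. By the choice of $Z$, the terms depending on $\theta$ cancel. Uniformly on $\partial E_r$ we are left with
\[
D^s_{E_r}p_{E_r}=\lambda\Big(\frac Rr\Big)^{d-s}\Big(1+\frac{1-s}{R^2}\int|y|^2\,d\nu_K+o(R^{-2})\Big).
\]
By \eqref{annulus}, this applies to the largest $E_{r_-}$ contained in $\Omega$ and to the smallest $E_{r_+}$ containing it. Comparing as in Step 1, and using $r_-\le r_+$, we get
\[
r_\pm=R+\frac{1-s}{(d-s)R}\int|y|^2\,d\nu_K+o(1/R).
\]
The radial function of $E_{r_\pm}$ is $r_\pm+R^{-1}Z\theta\cdot\theta+o(1/R)$, so (iv) follows.
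\end{proof}

For Theorem \ref{large} we construct barriers from the profiles $f$ and $q$. Let $K$ be of class $C^2$. Choose $\rho\in C^2(\R^d)$ that equals the signed distance near $\partial K$, is negative in the interior of $K$, positive outside $K$, and constant near infinity. Let $\zeta\in C_c^\infty(\R^d)$; if $d=1$, we take $\zeta$ locally constant near $\partial K$. For small $\ell>0$ and $t$ comparable to $\ell$, set
\begin{equation}\label{barrier}
\varphi=(1+\omega(\ell)\zeta)\,\rho,\qquad v=f(\varphi/t)-\omega(t)\,\zeta\,q(\varphi/t).
\end{equation}
Then $v=1$ on $K$ and $v=0$ on $\{\varphi\ge t\}$. Also $v\ge0$, because $q\le Cf$.

\begin{lemma}\label{layer}
As $\ell\to0$, with $t/\ell$ in a fixed compact subset of $(0,\infty)$, we have uniformly for $x\in\{0<\varphi<t\}$
\[
\Ls v(x)=\frac{\Gamma(1+2s)}{b_s}\,t^{-2s}\omega(t)\,\big(\cH(x^*)-\zeta(x^*)+o(1)\big).
\]
\end{lemma}
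\begin{proof}
Put $\tau_0=\varphi(x)/t$. For $\tau\in(0,1)\setminus\{\tau_0\}$ let $a=t(\tau-\tau_0)/|\nabla\varphi(x)|$ and
\[
Y(\tau)=c_{d,s}\int_{\R^d}\frac{1_{\{\varphi(x)+\nabla\varphi(x)\cdot z<t\tau\}}-1_{\{\varphi(x+z)<t\tau\}}}{|z|^{d+2s}}\,dz .
\]
For $F\in\{f,q\}$ we have $F(y)=-\int_0^1F'(\tau)1_{\{y<\tau\}}\,d\tau$. Comparing $\varphi$ with its linearization at $x$, we get
\begin{equation}\label{cake}
\Ls[F(\varphi/t)](x)=\Big(\frac{|\nabla\varphi(x)|}t\Big)^{2s}(\Ls F)(\tau_0)-\int_0^1F'(\tau)Y(\tau)\,d\tau .
\end{equation}
The estimates below also justify this use of Fubini's theorem.

Note that $\varphi\to\rho$ in $C^2$, $|\nabla\varphi(x)|\to1$ and $|a|\le Ct$. Take the $z_d$-axis along $\nabla\varphi(x)$, fix a small $r>0$, and consider the cylinder $\{|z'|<r,\ |z_d|<r\}$. For small $\ell$, the two sets in the definition of $Y$ are given there by $z_d<a$ and $z_d<\psi(z')$, where $|\psi(z')|\le C(|a|+|z'|)$. The Hessian $D^2\rho(x^*)$ annihilates the normal and has tangential eigenvalues $\kappa_i=\kappa_i(x^*)$. So, in suitable coordinates $z'$, Taylor's formula gives
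\[
a-\psi(z')=\tfrac12\sum_i\kappa_iz_i^2+O(\eps_r)(a^2+|z'|^2),
\]
where $\eps_r\ge r$ and $\eps_r\to0$ as $r\to0$. Between the two graphs $|z|^2=(a^2+|z'|^2)(1+O(r))$. Hence the cylinder contributes to $Y$ the amount
\begin{equation}\label{cyl}
c_{d,s}\int_{|z'|<r}\frac{\frac12\sum_i\kappa_iz_i^2+O(\eps_r)(a^2+|z'|^2)}{(a^2+|z'|^2)^{(d+2s)/2}}\,dz',
\end{equation}
and its complement contributes $O(r^{-2s})$. In each of the following cases we let first $\ell\to0$ and then $r\to0$.

If $s>\frac12$ and $d\ge2$, we use
\[
c_{d,s}\int_{\R^{d-1}}\frac{z_1^2\,dz'}{(a^2+|z'|^2)^{(d+2s)/2}}=\frac{c_{1,s}}{2s-1}|a|^{1-2s},\qquad c_{1,s}=\frac{\Gamma(1+2s)\sin\pi s}{\pi},
\]
and obtain $Y=c_{1,s}(\cH(x^*)+o(1))|a|^{1-2s}$.

If $s=\frac12$ and $d\ge2$, the same expression with the integral restricted to $|z'|<r$ equals $\frac1\pi\ln\frac r{|a|}+O(1)$. So $Y=\frac1\pi(\cH(x^*)+o(1))\ln\frac1{|a|}$.

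If $s<\frac12$ and $d\ge2$, then \eqref{cyl} is $O(r^{1-2s})$. If $d=1$, the cylinder contributes nothing, since $\varphi$ is affine near $x$. Outside the cylinder the two sets converge to $\{z\cdot\nabla\rho(x^*)<0\}$ and to $K-x^*$. So in both cases $Y=\Gamma(1+2s)b_s^{-1}\cH(x^*)+o(1)$.

We now integrate in $\tau$, using the third identity of \eqref{oned} in the first case and $b_{1/2}=\pi$ in the second. In all cases
\[
\int_0^1\beta\,Y\,d\tau=\frac{\Gamma(1+2s)}{b_s}\,t^{-2s}\omega(t)\big(\cH(x^*)+o(1)\big),\qquad\int_0^1\beta\,|Y|\,d\tau\le Ct^{-2s}\omega(t).
\]
By \eqref{cake} and \eqref{oned}, the first integral equals $\Ls[f(\varphi/t)](x)$. Since $|q'|\le\beta$, we also get $\Ls[q(\varphi/t)](x)=\Gamma(1+2s)b_s^{-1}t^{-2s}(1+o(1))$. Finally, $q(\varphi/t)$ is bounded and has $C^s$ seminorm $O(t^{-s})$. The product rule then gives
\[
\Ls[\zeta\,q(\varphi/t)](x)=\zeta(x)\,\Ls[q(\varphi/t)](x)+O(t^{-s}),
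\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
We drop the index $\lambda$. By the interior ball condition, $m(z,r)\ge cr^{-s}$ for $z\in K$ and small $r$. So Lemma \ref{inside} and \eqref{bounded} give
\begin{equation}\label{rough}
\{\rho<c\ell\}\subset\Omega\subset\{\rho<C\ell\}
\end{equation}
for large $\lambda$. The function $u=p_\Omega$ is continuous, because $K$ satisfies a cone condition. On $\{\varphi=t\}$ we have $|\nabla\varphi|=1+\omega(\ell)\zeta+O(\ell\omega(\ell))$. There the barrier \eqref{barrier} satisfies
\begin{equation}\label{slope}
D^s_{\{\varphi<t\}}v=\frac{|\nabla\varphi|^s}{s\,b_s\,t^s}\big(1-s\omega(t)\zeta\big)=\lambda\Big(\frac\ell t\Big)^s\Big(1+s\big(\omega(\ell)-\omega(t)\big)\zeta+o(\omega(\ell))\Big).
\end{equation}

Fix $\eps>0$. Since $\cH$ is continuous, we can choose $\zeta$ with $\cH-\eps<\zeta<\cH$ on $\partial K$. Let $t=\max_{\overline\Omega}\varphi$, which is comparable to $\ell$ by \eqref{rough}. For large $\lambda$, Lemma \ref{layer} gives $\Ls v>0$ in $\Omega\setminus K$, so $u\le v$ by the maximum principle. The $C^2$ surface $\{\varphi=t\}$ touches $\partial\Omega$ from outside. By Lemma \ref{touch}, the quantity \eqref{slope} is at least $\lambda$ at a touching point. When $t>\ell$, this forces first $t/\ell\to1$, hence $\omega(t)-\omega(\ell)=o(\omega(\ell))$, and then $t\le\ell(1+o(\omega(\ell)))$. The last bound is trivial when $t\le\ell$. Since $\varphi\le t$ on $\partial\Omega$, we conclude that
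\[
\dist(x,K)\le\ell\Big(1-\omega(\ell)\big(\cH(x^*)-\eps+o(1)\big)\Big)\qquad\text{for }x\in\partial\Omega .
\]

For the lower bound choose $\zeta$ with $\cH<\zeta<\cH+\eps$ on $\partial K$, and let $t=\min_{\Omega^c}\varphi$. Now $\Ls v<0$ in $\{0<\varphi<t\}\subset\Omega\setminus K$, so $v\le u$. The surface $\{\varphi=t\}$ touches $\partial\Omega$ from inside, and \eqref{slope} is at most $\lambda$ at a touching point. As before, $t\ge\ell(1+o(\omega(\ell)))$, and so
\[
\dist(x,K)\ge\ell\Big(1-\omega(\ell)\big(\cH(x^*)+\eps+o(1)\big)\Big)\qquad\text{for }x\in\partial\Omega .
\]
Since $\eps$ is arbitrary, the theorem follows.
\end{proof}

\end{document}
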